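\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tS}{\widetilde{\mathfrak{S}}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{A Short Proof of the Dynamical Spin Limit Shape Theorem\\
for Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hora proved that the restriction--induction walk on spin irreducible
representations of symmetric groups has a limit shape at every macroscopic
time, and that this shape evolves by free compression and free convolution.
We give a short proof of the whole theorem, including the case of a transition
measure with non-compact support. We estimate only the mean and the second
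moment of the character value at one cycle. What remains is a statement about
a deterministic sequence of diagrams, which follows from a residue formula and
compactness. Neither Jucys--Murphy elements nor the Kerov--Olshanski algebra
are needed. The Fourier-analytic hypothesis on the pausing time is removed.
\end{abstract}

\section{Introduction}

A large random Young diagram, seen from a distance, often looks like a fixed
curve. For the Plancherel measure this is the theorem of Vershik--Kerov
\cite{VeKe77} and Logan--Shepp \cite{LoSh77}. Biane \cite{Bia01} traced the
phenomenon to approximate factorization of characters. Counterparts for strict
partitions are due to Ivanov \cite{Iva06} and Matsumoto--\'Sniady
\cite{MaSn20b}. These results are static. In a dynamic model the diagram moves
at random, and one asks how the curve moves. This was answered by
Funaki--Sasada \cite{FuSa10} for uniform statistics, and by Hora
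\cite{Hor15, Hor20} for the restriction--induction chain of Fulman
\cite{Ful05}. The spin version of the latter result is the main theorem of
\cite{Hor23}. Our purpose is to prove it in a simpler way.

We begin with diagrams. Let $\mathcal{SP}_n$ and $\mathcal{OP}_n$ be the sets
of partitions of $n$ into distinct parts and into odd parts, and let
$l(\lambda)$ be the number of parts of $\lambda$. A Young diagram $\nu$ is
identified with its profile $y=\nu(x)\geqq|x|$, the box in row $i$ and column
$j$ having area $2$ and being centered above its content $j-i$. The double of
$\lambda\in\mathcal{SP}_n$, in Frobenius notation, and its rescaled profile
are
\begin{equation}\label{eq:1-1}
D(\lambda)=(\lambda_1-1,\dots,\lambda_l-1\,|\,\lambda_1,\dots,\lambda_l),\qquad
\bar\lambda(x)=\varepsilon\,D(\lambda)(x/\varepsilon),\qquad
\varepsilon=\frac{1}{\sqrt{2n}}.
\end{equation}
Thus $\bar\lambda$ is the function $D(\lambda)^{\sqrt{2n}}$ of \cite{Hor23}.
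It belongs to the set $\mathcal{K}$ of $1$-Lipschitz functions $\omega$ on
$\mathbb{R}$ with $\omega(x)\geqq|x|$ and $\int(\omega(x)-|x|)\,dx\leqq2$. For
a Young diagram $\omega$, or for $\omega\in\mathcal{K}$, put
\begin{equation}\label{eq:1-2}
\sigma(x)=\frac{\omega(x)-|x|}{2},\qquad
G_\omega(w)=\frac1w\exp\int_{\mathbb{R}}\frac{\sigma(x)}{(w-x)^2}\,dx
\qquad(w\in\mathbb{C}\setminus\mathbb{R}).
\end{equation}
Kerov's transition measure $\mathfrak{m}_\omega$ is the probability with
$\int(w-x)^{-1}\mathfrak{m}_\omega(dx)=G_\omega(w)$.\footnote{The set
$\mathcal{K}$ lies in the class $\mathcal{D}$ of continuous diagrams of
\cite{Hor23}, and \eqref{eq:1-2} is the Markov transform of
\cite{Ker98, Hor23} after an integration by parts.}

The double cover $\tS_n$ of the symmetric group has generators
$\theta_1,\dots,\theta_{n-1}$ and a central generator $z$, with
$z^2=\theta_i^2=(\theta_i\theta_{i+1})^3=e$ and
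$\theta_i\theta_j=z\theta_j\theta_i$ for $|i-j|\geqq2$. Following
\cite{Hor23}, we lift transpositions ($i<j$) and the standard $k$-cycle by
\[
[i\ j]=z^{j-i-1}\theta_{j-1}\cdots\theta_{i+1}\theta_i\theta_{i+1}\cdots
\theta_{j-1},\qquad c_k=[k\!-\!1\ k]\cdots[2\ k]\,[1\ k].
\]
The support and the cycles of $x\in\tS_\infty=\bigcup_n\tS_n$ are those of the
underlying permutation. Let $\|x\|$ be $|\supp x|$ minus the number of
nontrivial cycles. A representation is spin if $z$ acts as $-1$. The spin
irreducible representations of $\tS_n$ are labeled $\xi=(\lambda,\gamma)$,
with $\lambda\in\mathcal{SP}_n$ and $\gamma=\pm1$, the two signs being
identified when $n-l(\lambda)$ is even. With $\chi^\xi$ the character of $\xi$,
set
\[
\hat\chi^\xi=\frac{\chi^\xi}{\dim\xi},\qquad
T_k(\xi)=n^{\frac{k-1}{2}}\,\hat\chi^\xi(c_k)\qquad
(k\text{ odd},\ 3\leqq k\leqq n).
\]
Write $n^{\downarrow k}=n(n-1)\cdots(n-k+1)$, and let $[w^{-1}]$ extract the
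coefficient of $w^{-1}$ at infinity. One formula links characters to shapes.

\begin{proposition}\label{prop:cycle}
For $\xi=(\lambda,\gamma)$ with $\lambda\in\mathcal{SP}_n$, and odd $k$ with
$3\leqq k\leqq n$,
\begin{equation}\label{eq:1-3}
\frac{n^{\downarrow k}}{n^k}\,T_k(\xi)
=-\frac1k\,[w^{-1}]\prod_{j=0}^{k-1}\frac{1}{G_{\bar\lambda}(w-j\varepsilon)}.
\end{equation}
\hfill$\square$
\end{proposition}

This formula is known. It combines Frobenius' formula for an ordinary
character at a cycle with an identity of Matsumoto--\'Sniady \cite{MaSn20a},
and an equivalent form is in Ivanov \cite{Iva06}. We derive it in full from
Schur's character theorem. Its consequence for static models involves no
randomness. Free cumulants $R_j$ are recalled in \S\ref{subsec:A2}.

\begin{theorem}\label{th:static}
Let $\xi^{(n)}=(\lambda^{(n)},\gamma^{(n)})$ be a spin irreducible
representation of $\tS_n$, for $n$ in an infinite set. Suppose that
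$T_k(\xi^{(n)})$ has a finite limit $\kappa_{k+1}$ for every odd $k\geqq3$. Put
$\kappa_2=1$, and $\kappa_j=0$ for odd $j$. Then some probability $\mu$ on
$\mathbb{R}$ has free cumulants $(\kappa_j)$. If $\mu$ is determined by its
moments, then exactly one $\omega\in\mathcal{K}$ satisfies
$\mathfrak{m}_\omega=\mu$, and $\bar\lambda^{(n)}\to\omega$ uniformly on
$\mathbb{R}$.
\hfill$\square$
\end{theorem}

We turn to the dynamic model. The Res-Ind chain $(Z^{(n)}_j)_{j\geqq0}$ on the
spin irreducible representations of $\tS_n$ has transition probabilities
\begin{equation}\label{eq:1-4}
P_{\xi\eta}=\bigl[\mathrm{Ind}_{\tS_{n-1}}^{\tS_n}
\mathrm{Res}_{\tS_{n-1}}^{\tS_n}\xi:\eta\bigr]\,\frac{\dim\eta}{n\dim\xi}.
\end{equation}
Its initial distribution is encoded by the central function
$f^{(n)}(x)=\mathbb{E}\bigl[\hat\chi^{Z^{(n)}_0}(x)\bigr]$, which satisfies
$f^{(n)}(zx)=-f^{(n)}(x)$. Let the pausing times $\tau_1,\tau_2,\dots$ be
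independent of each other and of the chain, with common law $\psi$ on
$[0,\infty)$. The continuous time walk is
\[
X^{(n)}_s=(\lambda^{(n)}_s,\gamma^{(n)}_s)=Z^{(n)}_{N_s},\qquad
N_s=\max\{j\geqq0\,|\,\tau_1+\dots+\tau_j\leqq s\}.
\]

\begin{definition}\label{def:AFP}
The sequence $\{f^{(n)}\}$ has the approximate factorization property if
\begin{equation}\label{eq:1-5}
f^{(n)}(xy)-f^{(n)}(x)f^{(n)}(y)=o\bigl(n^{-(\|x\|+\|y\|)/2}\bigr)
\qquad(n\to\infty)
\end{equation}
whenever $x,y\in\tS_\infty$ have disjoint supports and only cycles of odd
length.
\hfill$\square$
\end{definition}

\begin{theorem}\label{th:dynamic}
Let $\psi$ have mean $m\in(0,\infty)$. Suppose that $\{f^{(n)}\}$ has the
approximate factorization property and that the limits
\begin{equation}\label{eq:1-6}
r_{k+1}=\lim_{n\to\infty}n^{\frac{k-1}{2}}f^{(n)}(c_k)\qquad
(k\text{ odd},\ k\geqq3)
\end{equation}
exist. Put $r_2=1$, and $r_j=0$ for odd $j$. Suppose that
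$|r_j|\leqq(Cj)^j$ for some $C$ and all $j$. Then the following hold for every
$t\geqq0$.

(1) Exactly one probability $\mu_t$ on $\mathbb{R}$ has the free cumulants
\begin{equation}\label{eq:1-7}
R_1(\mu_t)=0,\qquad R_2(\mu_t)=1,\qquad
R_{k+1}(\mu_t)=r_{k+1}\,e^{-kt/m}\quad(k\geqq2).
\end{equation}
In terms of free compression, free convolution and the standard semicircle law
$\mathfrak{s}$,
\begin{equation}\label{eq:1-8}
\mu_t=(\mu_0)_{e^{-t/m}}\boxplus\mathfrak{s}_{1-e^{-t/m}}\qquad(t>0).
\end{equation}

(2) Exactly one $\omega_t\in\mathcal{K}$ satisfies
$\mathfrak{m}_{\omega_t}=\mu_t$, and for every $\delta>0$,
\begin{equation}\label{eq:1-9}
\lim_{n\to\infty}\mathrm{Prob}\Bigl(\sup_{x\in\mathbb{R}}
\bigl|\bar\lambda^{(n)}_{tn}(x)-\omega_t(x)\bigr|>\delta\Bigr)=0.
\end{equation}

(3) If $\{|r_j|^{1/j}\}$ is bounded, then $\mu_t$ has compact support and
$\omega_t(x)=|x|$ for large $|x|$.
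\hfill$\square$
\end{theorem}

This contains both cases of \cite[Theorem~1.4]{Hor23}. That theorem also
assumes that $\varphi(u)/u$ is absolutely integrable at infinity, where
$\varphi$ is the characteristic function of $\psi$. We do not need this.

Let us compare the proofs. In \cite{Hor23} one finds the spectrum of the
squared spin Jucys--Murphy element, matches it with $\mathfrak{m}_{D(\lambda)}$
by a case analysis of shifted hook lengths, and expands its powers by counting
walks and controlling their signs. Kerov's homeomorphism between diagrams and
measures and a Fourier estimate from \cite{Hor20} are then invoked. The recent
work \cite{Hor26} on wreath products also rests on Jucys--Murphy elements and
keeps the condition on $\varphi$. The other established approach, used in
\cite{Hor15, Hor20} for ordinary representations and in \cite{MaSn20b} for
static spin models, works with the filtered Kerov--Olshanski algebra spanned by
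the characters at all cycle types.

Here we show only that each single $T_k$ converges in $L^2$. Along a
subsequence all the $T_k$ then converge almost surely, and
Theorem~\ref{th:static} applies at almost every sample point. As a result we
never take the expectation of a moment of the transition measure, and we need
no structure theory for products of characters. The law of large numbers
replaces the Fourier estimate, and compactness of $\mathcal{K}$ replaces the
homeomorphism.

Several of the ideas are borrowed. That characters diagonalize the chain is in
\cite{Ful05, Hor15}. Estimating a variance by sorting pairs of permutations by
their overlap follows \cite{Bia01} and \cite[\S3]{Hor23}. Reading a free
cumulant off Frobenius' formula is an idea of Okounkov presented in
\cite{Bia03}; see \cite{Mat18} for the spin case. The results we quote without
proof are Schur's theorems (S1) and (S2) below, the Jacobi--Trudi and Giambelli
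determinants, the free cumulant identities of \S\ref{subsec:A2}, and textbook
analysis and probability.

Proposition~\ref{prop:cycle} is proved in \S\ref{sect:2},
Theorem~\ref{th:static} in \S\ref{sect:3}, and Theorem~\ref{th:dynamic} in
\S\ref{sect:4}. Two brief examples form \S\ref{sect:5}, and the Appendix
collects standard formulas.

\section{Spin character value at a cycle}\label{sect:2}

Define polynomials $q_a$ and $Q_{a,b}$ in indeterminates $p_1,p_3,\dots$ by
\[
\sum_{a\geqq0}q_au^a=\exp\Bigl(2\sum_{j\text{ odd}}\frac{p_ju^j}{j}\Bigr),\qquad
Q_{a,b}=q_aq_b+2\sum_{i=1}^b(-1)^iq_{a+i}q_{b-i}.
\]
For a strict partition $\lambda$, let $\mathbf{q}$ be the column vector
$(q_{\lambda_i})$. The matrices
\[
A=(Q_{\lambda_i,\lambda_j})_{i,j=1}^{l(\lambda)},\qquad
A^+=\begin{pmatrix}A&\mathbf{q}\\-{}^t\mathbf{q}&0\end{pmatrix}
\]
are skew-symmetric. Schur's function $Q_\lambda$ is the Pfaffian of the one
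that has even size. The other has determinant zero, so
$Q_\lambda^2=\det A+\det A^+$.

We use two theorems of Schur \cite{Sch11}; see also \cite{Ste89, HoHu92}.

\smallskip
\noindent(S1) If the cycle type of $x\in\tS_n$ lies neither in
$\mathcal{OP}_n$ nor in $\mathcal{SP}_n$, then $x$ is conjugate to $zx$.

\smallskip
\noindent(S2) For $\rho\in\mathcal{OP}_n$, let $x_\rho\in\tS_n$ be an element
of type $\rho$ at which the basic spin character is positive, and let $z_\rho$
be the order of the centralizer of a permutation of type $\rho$ in
$\mathfrak{S}_n$. Then, with a constant $C_\lambda>0$,\footnote{This is often
stated for the other double cover. One passes between the two by multiplying
the matrices of the generators by $\sqrt{-1}$. At an even element this changes
all spin characters by a common sign, which the choice of $x_\rho$ absorbs.}
\[
Q_\lambda=C_\lambda\sum_{\rho\in\mathcal{OP}_n}
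\frac{2^{l(\rho)/2}}{z_\rho}\,\chi^{(\lambda,\gamma)}(x_\rho)\,
p_{\rho_1}p_{\rho_2}\cdots.
\]

For odd $k$ we may take $x_{(k,1^{n-k})}=c_k$. Indeed, the basic spin
representations come from $\theta_i\mapsto(e_i-e_{i+1})/\sqrt2$ and
$z\mapsto-1$, where the $e_i$ are anticommuting Clifford generators with
$e_i^2=1$. Their normalized character at an even element is its scalar term.
The map $a\mapsto-\theta_ja\theta_j$ exchanges $e_j$ with $e_{j+1}$ and fixes
the other $e_i$, so $[i\ j]\mapsto(e_i-e_j)/\sqrt2$. Hence
$c_k\mapsto2^{-(k-1)/2}(e_{k-1}-e_k)\cdots(e_1-e_k)$, whose scalar term is
$2^{-(k-1)/2}>0$.

\medskip

\textit{Proof of Proposition~\ref{prop:cycle}} \
Put $p_1=1/2$, $p_k=kv/2$, and all other $p_j=0$. With the convention $1/a!=0$
for $a<0$, this gives
\[
\sum_aq_au^a=e^{u+vu^k},\qquad q_a=\frac1{a!}+\frac{v}{(a-k)!}+O(v^2).
\]
Specialize the ordinary Schur functions $s_\nu$ by giving the complete
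symmetric function of degree $a$ the value $q_a$. For a polynomial $F(v)$,
write $\partial F=F'(0)/F(0)$.

\noindent\textit{Step 1} \
Modulo $v^2$, only $\rho=(1^n)$ and $\rho=(k,1^{n-k})$ contribute to (S2). Thus
\begin{equation}\label{eq:2-1}
Q_\lambda=\frac{C_\lambda}{2^{n/2}}\Bigl(\frac{\dim\xi}{n!}
+v\,2^{\frac{k-1}{2}}\frac{\chi^\xi(c_k)}{(n-k)!}\Bigr)+O(v^2),\qquad
\partial Q_\lambda=2^{\frac{k-1}{2}}\,n^{\downarrow k}\,\hat\chi^\xi(c_k).
\end{equation}

\noindent\textit{Step 2} \
Since $u+vu^k$ is odd in $u$, the elementary symmetric function of degree $a$
also takes the value $q_a$. The hook Schur functions are therefore
\[
s_{(a-1|b)}=\sum_{i=0}^b(-1)^iq_{a+i}q_{b-i}=\tfrac12(Q_{a,b}+q_aq_b).
\]
Giambelli's formula $s_{D(\lambda)}=\det(s_{(\lambda_i-1|\lambda_j)})$ (see
\cite[I.3]{Mac95} for both formulas) now gives the classical identity
\cite[III.8]{Mac95}
\[
2^{l(\lambda)}s_{D(\lambda)}=\det(A+\mathbf{q}\,{}^t\mathbf{q})
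=\det\begin{pmatrix}A&\mathbf{q}\\-{}^t\mathbf{q}&1\end{pmatrix}
=\det A+\det A^+=Q_\lambda^2.
\]
As in \cite{MaSn20a}, we conclude that
\begin{equation}\label{eq:2-2}
\partial s_{D(\lambda)}=2\,\partial Q_\lambda.
\end{equation}

\noindent\textit{Step 3} \
This step is Frobenius' computation. Let $\nu$ have $L$ rows, and put
$b_i=\nu_i+L-i$ and $B(w)=\prod_i(w-b_i)$. The Jacobi--Trudi formula reads
$s_\nu=\det(q_{b_i-L+j})$. For arbitrary integers $b_i$, Vandermonde's
determinant gives
$\det\bigl(1/(b_i-L+j)!\bigr)=\prod_{i<j}(b_i-b_j)\prod_i(1/b_i!)$.
Differentiating the $i$th row at $v=0$ replaces $b_i$ by $b_i-k$. Hence
\[
\partial s_\nu=\sum_ib_i^{\downarrow k}\prod_{j\neq i}\frac{b_i-k-b_j}{b_i-b_j}
=-\frac1k\,[w^{-1}]\,w^{\downarrow k}\frac{B(w-k)}{B(w)},
\]
because $[w^{-1}]$ of a rational function is the sum of its residues. This sum
is unchanged by a translation of $w$. By \eqref{eq:6-1} we have
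$1/G_\nu(w-L)=wB(w-1)/B(w)$, so telescoping yields
\begin{equation}\label{eq:2-3}
\partial s_\nu=-\frac1k\,[w^{-1}]\prod_{j=0}^{k-1}\frac1{G_\nu(w-j)}.
\end{equation}

Finally, $G_{\bar\lambda}(w)=\varepsilon^{-1}G_{D(\lambda)}(w/\varepsilon)$. By
\eqref{eq:2-3}, the right hand side of \eqref{eq:1-3} is
$\varepsilon^{k+1}\partial s_{D(\lambda)}$. By \eqref{eq:2-1} and
\eqref{eq:2-2}, this equals $n^{-(k+1)/2}n^{\downarrow k}\hat\chi^\xi(c_k)$,
which is the left hand side.
\hfill$\blacksquare$

\section{Proof for static model}\label{sect:3}

\begin{lemma}\label{lem:compact}
The set $\mathcal{K}$ is compact in the uniform metric, and
$\omega\in\mathcal{K}$ is determined by $G_\omega$. If $\mathfrak{m}_\omega$
is supported in $[-a,a]$, then $\omega(x)=|x|$ for $|x|\geqq a$.
\hfill$\square$
\end{lemma}

\textit{Proof} \
The function $\sigma\geqq0$ of \eqref{eq:1-2} has integral at most $1$. Its
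derivative lies in $[0,1]$ for $x<0$ and in $[-1,0]$ for $x>0$. Hence
$\sigma(x)\leqq\min(1,1/|x|)$, and compactness follows from the
Arzel\`a--Ascoli theorem and Fatou's lemma.

The exponent in \eqref{eq:1-2} equals $\int\sigma'(x)(x-w)^{-1}dx$. For
$\mathrm{Im}\,w>0$ its imaginary part is $\pi$ times the Poisson integral of
$\sigma'$, and lies in $(-\pi,\pi)$. So, for almost every $x$,
\[
\sigma'(x)=\frac1\pi\lim_{y\downarrow0}
\mathrm{Arg}\bigl((x+iy)\,G_\omega(x+iy)\bigr).
\]
This determines $\sigma$, which vanishes at infinity. If $\mathfrak{m}_\omega$
is supported in $[-a,a]$ and $|x|>a$, the limit is $0$ because
$\int x(x-u)^{-1}\mathfrak{m}_\omega(du)>0$.
\hfill$\blacksquare$

\medskip

\textit{Proof of Theorem~\ref{th:static}} \
Write $\lambda=\lambda^{(n)}$, and let $M_j$ and $R_j$ be the moments and free
cumulants of $\mathfrak{m}_{\bar\lambda}$. Then
$wG_{\bar\lambda}(w)=\sum_{j\geqq0}M_jw^{-j}$, and \eqref{eq:1-2} gives $M_1=0$
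and $M_2=\int\sigma=1$.

\noindent\textit{Step 1} \
We record two identities. For a Young diagram, $\sigma$ interpolates linearly
the number of boxes of each content. The $i$th diagonal hook of $D(\lambda)$
has contents $-\lambda_i,\dots,\lambda_i-1$. So the function $\sigma$ of
$\bar\lambda$ is symmetric about $-\varepsilon/2$, and by \eqref{eq:1-2},
$wG_{\bar\lambda}(w)$ is invariant under $w\mapsto-w-\varepsilon$. Comparing
coefficients of $w^{-k-1}$ gives
\begin{equation}\label{eq:3-1}
M_{k+1}=-\frac12\sum_{i=1}^{k}\binom{k}{i-1}\varepsilon^{k+1-i}M_i
\qquad(k\text{ even}).
\end{equation}

Give weight $1$ to $\varepsilon$ and weight $i$ to $M_i$. Each factor in
\eqref{eq:1-3} has the form $w(1+\sum_{i\geqq1}a_iw^{-i})$, where $a_i$ is a
universal polynomial in $\varepsilon,M_1,M_2,\dots$, homogeneous of weight $i$.
So the right hand side of \eqref{eq:1-3} is a universal polynomial, homogeneous
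of weight $k+1$. At $\varepsilon=0$ it is $R_{k+1}$, by \eqref{eq:6-3}. Hence,
for a polynomial $U_k$ depending only on $k$,
\begin{equation}\label{eq:3-2}
R_{k+1}=\frac{n^{\downarrow k}}{n^k}\,T_k(\xi^{(n)})
+\varepsilon\,U_k(\varepsilon,M_1,\dots,M_k)\qquad
(k\text{ odd},\ 3\leqq k\leqq n).
\end{equation}

\noindent\textit{Step 2} \
Let $(\beta_j)$ be the sequence obtained from $(\kappa_j)$ by the
cumulant-moment formula \eqref{eq:6-2}. Then $\beta_2=1$, and $\beta_j=0$ for
odd $j$. We claim that $M_j\to\beta_j$ for every $j$. This is clear for
$j\leqq2$. Suppose it holds for $j\leqq k$, where $k\geqq2$. If $k$ is even,
\eqref{eq:3-1} gives $M_{k+1}\to0$. If $k$ is odd, \eqref{eq:3-2} gives
$R_{k+1}\to\kappa_{k+1}$. Since $M_{k+1}-R_{k+1}$ is a universal polynomial in
$M_1,\dots,M_k$, we get $M_{k+1}\to\beta_{k+1}$.

\noindent\textit{Step 3} \
By the method of moments, the measures $\mathfrak{m}_{\bar\lambda}$ are tight,
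and each weak limit point $\mu$ has moments $(\beta_j)$, hence free cumulants
$(\kappa_j)$. If $\mu$ is determined by its moments, then
$\mathfrak{m}_{\bar\lambda}\to\mu$ weakly. For fixed $w$, the value
$G_\omega(w)$ is continuous in $\omega\in\mathcal{K}$, since $(w-x)^{-2}$ is
integrable in $x$. So every uniform limit point $\omega$ of
$(\bar\lambda^{(n)})$ satisfies $\mathfrak{m}_\omega=\mu$. By
Lemma~\ref{lem:compact} there is exactly one such $\omega$ in $\mathcal{K}$,
and the sequence converges to it.
\hfill$\blacksquare$

\section{Proof for dynamic model}\label{sect:4}

Assume the hypotheses of Theorem~\ref{th:dynamic}, fix $t\geqq0$, and write
$X=X^{(n)}_{tn}$.

\begin{lemma}\label{lem:decay}
For $0\leqq d\leqq n$ put
$\alpha_n(d)=\mathbb{E}[(1-d/n)^{N_{tn}}]\in[0,1]$. Then
\[
\mathbb{E}\bigl[\hat\chi^X(y)\bigr]=\alpha_n(|\supp y|)\,f^{(n)}(y)\quad
(y\in\tS_n),\qquad\lim_{n\to\infty}\alpha_n(d)=e^{-dt/m}.
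\]
\hfill$\square$
\end{lemma}

\textit{Proof} \
The representation $\mathrm{Ind}\,\mathrm{Res}\,\xi$ is the tensor product of
$\xi$ with the permutation representation $\mathbb{C}^n$. So \eqref{eq:1-4}
gives $\sum_\eta P_{\xi\eta}\hat\chi^\eta(y)=(1-|\supp y|/n)\,\hat\chi^\xi(y)$.
Iterating and conditioning on $N_{tn}$ proves the first formula. By the strong
law of large numbers, $N_{tn}/n\to t/m$ almost surely. Bounded convergence
proves the second.
\hfill$\blacksquare$

\begin{lemma}\label{lem:bound}
For each fixed $y\in\tS_\infty$, we have $f^{(n)}(y)=O(n^{-\|y\|/2})$.
\hfill$\square$
\end{lemma}

\textit{Proof} \
If $y$ has a cycle of even length and $n\geqq|\supp y|+2$, then
$f^{(n)}(y)=0$ by (S1). If $y$ is a single cycle of odd length $k\geqq3$, it is
conjugate to $c_k$ or $zc_k$, and \eqref{eq:1-6} applies. For several cycles of
odd length, split one off and use \eqref{eq:1-5} inductively. The case
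$y\in\{e,z\}$ is trivial.
\hfill$\blacksquare$

\begin{proposition}\label{prop:L2}
For every odd $k\geqq3$, we have $T_k(X)\to r_{k+1}e^{-kt/m}$ in $L^2$.
\hfill$\square$
\end{proposition}

\textit{Proof} \
The variable $T_k(X)$ is real by \eqref{eq:1-3}. Its mean tends to
$r_{k+1}e^{-kt/m}$ by Lemma~\ref{lem:decay} and \eqref{eq:1-6}. It remains to
show that its second moment tends to the square of this number.

Let $\mathcal{C}$ be the conjugacy class of $c=c_k$ in $\tS_n$. By Schur's
lemma, the average of $\mathcal{C}$ acts in $\xi$ as the scalar
$\hat\chi^\xi(c)$. So $\hat\chi^\xi(c)^2$ is the average of $\hat\chi^\xi(cx)$
over $x\in\mathcal{C}$, and Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:4-1}
\mathbb{E}\bigl[T_k(X)^2\bigr]=\frac1{|\mathcal{C}|}\sum_{x\in\mathcal{C}}
n^{k-1}\,\alpha_n(|\supp cx|)\,f^{(n)}(cx).
\end{equation}
Every pair $(c,x)$ is simultaneously conjugate to a pair in the finite group
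$\tS_{2k}$, so the estimates below are uniform in $x$. Put $I=\supp c$,
$J=\supp x$ and $p=|I\cap J|$. For uniformly chosen $x$, the set $J$ is a
uniform $k$-subset of $\{1,\dots,n\}$. Thus the terms with a given $p$ make up
a fraction $O(n^{-p})$ of all terms.

If $p=0$, then $f^{(n)}(cx)=f^{(n)}(c)^2+o(n^{-(k-1)})$ by \eqref{eq:1-5}. So
these terms tend to $r_{k+1}^2e^{-2kt/m}$, and their fraction tends to $1$.

If $p\geqq1$, every orbit of $cx$ in $I\cup J$ meets $I\cap J$. Indeed, from a
point of $J\setminus I$ the orbit follows the cycle $x$ until $x$ takes a value
in $I$, and at that step the orbit enters $I$. From a point of $I\setminus J$
it follows the cycle $c$ until it reaches $I\cap J$. So $cx$ has at most $p$
orbits on these $2k-p$ letters, and $\|cx\|\geqq2k-2p$. By
Lemma~\ref{lem:bound}, the terms with this $p$ contribute
$O(n^{-p}\cdot n^{k-1}\cdot n^{-(k-p)})=O(1/n)$ to \eqref{eq:4-1}.
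\hfill$\blacksquare$

\medskip

\textit{Proof of Theorem~\ref{th:dynamic}} \
Realize the walks for all $n$ on one probability space. By
Proposition~\ref{prop:L2} and a diagonal argument, every subsequence has a
further subsequence along which, almost surely,
$T_k(X^{(n)}_{tn})\to r_{k+1}e^{-kt/m}$ for all odd $k\geqq3$ at once.
Theorem~\ref{th:static} applies at each such sample point. In particular, a
probability $\mu_t$ with the free cumulants \eqref{eq:1-7} exists.

We have $|R_j(\mu_t)|\leqq|r_j|$ for all $j$, and the sum \eqref{eq:6-2} has at
most $4^j$ terms. Hence $|M_j(\mu_t)|\leqq(4Cj)^j$. Carleman's condition
$\sum_jM_{2j}(\mu_t)^{-1/(2j)}=\infty$ follows, so $\mu_t$ is determined by its
moments. The right hand side of \eqref{eq:1-8} has $j$th free cumulant
$e^{-(j-1)t/m}r_j+(1-e^{-t/m})\delta_{j,2}$, which agrees with \eqref{eq:1-7}.
This proves (1).

By Theorem~\ref{th:static}, exactly one $\omega_t\in\mathcal{K}$ has transition
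measure $\mu_t$, and along the chosen subsequence
$\bar\lambda^{(n)}_{tn}\to\omega_t$ uniformly, almost surely. The limit does
not depend on the subsequence, so the whole sequence converges in probability.
This proves (2).

If $|r_j|\leqq b^j$ for all $j$, the same count gives
$|M_j(\mu_t)|\leqq(4b)^j$. Then $\mu_t$ is supported in $[-4b,4b]$, and
Lemma~\ref{lem:compact} proves (3).
\hfill$\blacksquare$

\medskip

The bound $|r_j|\leqq(Cj)^j$ served only to make $\mu_t$ determinate. So the
same argument at $t=0$ also proves the static result
\cite[Theorem~1.3]{Hor23}, where determinacy is assumed directly.

\section{Examples}\label{sect:5}

\textbf{1.} We check the sign and the constants in \eqref{eq:1-3} for $n=k=3$
and $\lambda=(2,1)$. In the representation $\theta_1,\theta_2\mapsto1$,
$z\mapsto-1$, we have $c_3\mapsto-1$, so the left hand side is $-2/3$. On the
other side, $D(\lambda)=(2,2,2)$ and $1/G_{D(\lambda)}(w)=(w-2)(w+3)/(w+1)$.
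The product in \eqref{eq:2-3} has residues $144$ at $0$ and $-72$ at $1$. So the
right hand side is $-24\,\varepsilon^4=-2/3$.

\textbf{2.} Take $\psi=\delta_1$, so that
$X^{(n)}_{tn}=Z^{(n)}_{\lfloor tn\rfloor}$ is the discrete time chain itself.
Here $|\varphi|\equiv1$, and the integrability condition of \cite{Hor23} fails.
Theorem~\ref{th:dynamic} applies with $m=1$.

\section{Appendix}

\subsection{Transition measure of a Young diagram}\label{subsec:A1}

Let a Young diagram $\nu$ have valleys $x_i$ and peaks $y_i$. Then
$\sigma''=\sum_i\delta_{x_i}-\sum_i\delta_{y_i}-\delta_0$, and two integrations
by parts in \eqref{eq:1-2} give $G_\nu(w)=\prod_i(w-y_i)/\prod_i(w-x_i)$. By
interlacing, the residues are positive with sum $1$. They are the masses of
$\mathfrak{m}_\nu$. If $\nu$ has $L$ rows, its profile has slope $-1$ on
$(-\infty,-L)$ and on the intervals $(\nu_i-i,\,\nu_i-i+1)$ for
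$1\leqq i\leqq L$, and slope $1$ elsewhere. Therefore
\begin{equation}\label{eq:6-1}
\frac1{G_\nu(w)}=(w+L)\prod_{i=1}^L\frac{w-\nu_i+i-1}{w-\nu_i+i}.
\end{equation}

\subsection{Free cumulants}\label{subsec:A2}

The free cumulants $R_j$ of a sequence of moments $M_j$ are defined by
\begin{equation}\label{eq:6-2}
M_j=\sum_{\pi\in NC(j)}\ \prod_{V\in\pi}R_{|V|}.
\end{equation}
Here $NC(j)$ is the set of noncrossing partitions of $\{1,\dots,j\}$, and its
size is a Catalan number, at most $4^j$. An equivalent form, obtained by
Lagrange inversion (see \cite{Bia03, NiSp06}), is the polynomial identity
\begin{equation}\label{eq:6-3}
R_{k+1}=-\frac1k\,[w^{-1}]\Bigl(\sum_{j\geqq0}M_jw^{-j-1}\Bigr)^{-k}
\qquad(k\geqq1,\ M_0=1).
\end{equation}
Free convolution, free compression by $c\in(0,1]$, and the semicircle law are
characterized by
\[
R_j(\mu\boxplus\mu')=R_j(\mu)+R_j(\mu'),\qquad
R_j\bigl((\mu)_c\bigr)=c^{j-1}R_j(\mu),\qquad
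R_j(\mathfrak{s})=\delta_{j,2}.
\]
For measures with non-compact support and all moments finite, these relations
serve as the definitions, as in \cite{Hor23}.

\begin{thebibliography}{99}

\bibitem{Bia01} P. Biane, Approximate factorization and concentration for
characters of symmetric groups, Internat. Math. Res. Notices (2001), 179--192.

\bibitem{Bia03} P. Biane, Characters of symmetric groups and free cumulants,
Lect. Notes Math. 1815, 185--200, Springer, 2003.

\bibitem{Ful05} J. Fulman, Stein's method and Plancherel measure of the
symmetric group, Trans. Amer. Math. Soc. 357 (2005), 555--570.

\bibitem{FuSa10} T. Funaki, M. Sasada, Hydrodynamic limit for an evolutional
model of two-dimensional Young diagrams, Commun. Math. Phys. 299 (2010),
335--363.

\bibitem{HoHu92} P.N. Hoffman, J.F. Humphreys, Projective Representations of
the Symmetric Groups, Oxford University Press, 1992.

\bibitem{Hor15} A. Hora, A diffusive limit for the profiles of random Young
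diagrams by way of free probability, Publ. RIMS Kyoto Univ. 51 (2015),
691--708.

\bibitem{Hor20} A. Hora, Effect of microscopic pausing time distributions on
the dynamical limit shapes for random Young diagrams, Electron. J. Probab. 25
(2020), no. 70.

\bibitem{Hor23} A. Hora, Dynamical spin limit shape of Young diagram and spin
Jucys--Murphy elements for symmetric groups, arXiv:2309.06059.

\bibitem{Hor26} A. Hora, Jucys--Murphy elements for wreath products and their
application to dynamical random multi-diagrams, arXiv:2602.14532.

\bibitem{Iva06} V. Ivanov, Plancherel measure on shifted Young diagrams,
Amer. Math. Soc. Transl. (2) 217 (2006), 73--86.

\bibitem{Ker98} S. Kerov, Interlacing measures, Amer. Math. Soc. Transl. (2)
181 (1998), 35--83.

\bibitem{LoSh77} B.F. Logan, L.A. Shepp, A variational problem for random Young
tableaux, Adv. Math. 26 (1977), 206--222.

\bibitem{Mac95} I.G. Macdonald, Symmetric Functions and Hall Polynomials,
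2nd ed., Oxford University Press, 1995.

\bibitem{Mat18} S. Matsumoto, A spin analogue of Kerov polynomials, SIGMA 14
(2018), 053.

\bibitem{MaSn20a} S. Matsumoto, P. \'Sniady, Linear versus spin: representation
theory of the symmetric groups, Algebraic Combin. 3 (2020), 249--280.

\bibitem{MaSn20b} S. Matsumoto, P. \'Sniady, Random strict partitions and
random shifted tableaux, Selecta Math. 26 (2020), article 10.

\bibitem{NiSp06} A. Nica, R. Speicher, Lectures on the Combinatorics of Free
Probability, Cambridge University Press, 2006.

\bibitem{Sch11} I. Schur, \"Uber die Darstellung der symmetrischen und der
alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew.
Math. 139 (1911), 155--250.

\bibitem{Ste89} J.R. Stembridge, Shifted tableaux and the projective
representations of symmetric groups, Adv. Math. 74 (1989), 87--134.

\bibitem{VeKe77} A.M. Vershik, S.V. Kerov, Asymptotics of the Plancherel
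measure of the symmetric group and the limiting form of Young tables, Soviet
Math. Dokl. 18 (1977), 527--531.

\end{thebibliography}

\end{document}
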